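\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\BZ}{\mathbb{Z}}
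\newcommand{\BC}{\mathbb{C}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Galois conjugates of dimensions of fusion categories and the Jones series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the ratio of the Frobenius-Perron dimension of a fusion category to one of its Galois conjugates is less than 4, then it equals $4\cos^2(\pi/n)$ with $n$ odd or $n=12$. We describe all categories for which this happens.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
All fusion categories in this note are over $\BC$. Such a category $\C$ has a global dimension $\dim(\C)$ and a Frobenius-Perron dimension $\FPdim(\C)$, and both are totally positive cyclotomic integers \cite{ENO}. When they agree, $\C$ is called {\em pseudo-unitary}. In that case the global dimensions of the Galois twists of $\C$ are exactly the Galois conjugates of $\FPdim(\C)$.

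Earlier work bounds these numbers from below. Etingof, Nikshych and Ostrik \cite{ENO} asked whether the set of global dimensions is discrete, and whether $1$ is an isolated point of it. For spherical $\C\not\simeq\Ve$, Ostrik \cite{O5} proved that $\dim(\C)>4/3$ and that every conjugate of $\FPdim(\C)$ exceeds $\sqrt{8/5}$. Schopieray \cite{S} recently showed that spherical categories have only finitely many dimensions below any $c<\sqrt5$, and that $1$ is isolated with no sphericality assumption.

We do not settle the discreteness question. Our subject is the other end of the range: how close to $\FPdim(\C)$ can its conjugates be? For an automorphism $\sigma$ of the field $\BC$ we put
\begin{equation}
r_\sigma(\C):=\frac{\FPdim(\C)}{\sigma(\FPdim(\C))},
\end{equation}
and we let $R$ be the set of these ratios for all $\sigma$ and all fusion categories $\C$. We assume neither unitarity nor the existence of a pivotal structure (which can fail, see \cite{LZ}). It turns out that $R$ begins with a part of the series from the index theorem of Jones \cite{J}.

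\begin{theorem}[see Theorem \ref{core} and Proposition \ref{gap}]\label{main}
The elements of $R$ which are less than $\frac{142}{33}\approx 4.303$ are precisely the numbers
\begin{equation}
4\cos^2\frac{\pi}{n},\qquad n\ge 3\ \mbox{odd}\quad\mbox{or}\quad n=12.
\end{equation}
\end{theorem}

A single ratio between $1$ and $4$ says a great deal about the category. Below, categories {\em of type $T_n$} are the Galois conjugates of the even part of the $\mathfrak{sl}_2$ category at odd level $n-2$, and categories {\em of type $\frac12E_6$} have the fusion rules of the even part of the $E_6$ subfactor; see Section \ref{examples}. We write $\zeta_n=e^{2\pi i/n}$.

\begin{theorem}[see Theorems \ref{core} and \ref{split}]\label{structure}
Let $\C$ be a fusion category.

\emph{(i)} Let $n\ge5$ be odd. Then $r_\sigma(\C)=4\cos^2(\pi/n)$ if and only if $\sigma(\zeta_n)=\zeta_n^{\pm2}$ and $\C\simeq\T\bt\C'$, where $\T$ is of type $T_n$ and $\sigma$ fixes $\FPdim(\C')$.

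\emph{(ii)} We have $r_\sigma(\C)=4\cos^2(\pi/12)$ if and only if $\sigma(\sqrt3)=-\sqrt3$ and $\C$ has a fusion subcategory $\D$ of type $\frac12E_6$ such that $\sigma$ fixes $\FPdim(\C)/\FPdim(\D)$.
\end{theorem}

Thus a Galois twist cannot destroy pseudo-unitarity by a small amount, and the smallest possible loss is always due to the Yang-Lee category $YL$.

\begin{corollary}\label{glob}
Let $\C$ be a Galois conjugate of a pseudo-unitary fusion category. Then $\FPdim(\C)/\dim(\C)\in R$. If $\C$ is not pseudo-unitary, then
\begin{equation}
\dim(\C)\le\frac{3-\sqrt5}{2}\,\FPdim(\C),
\end{equation}
with equality if and only if $\C\simeq YL\bt\C'$ with $\C'$ pseudo-unitary.
\end{corollary}

The proofs rest on an object $s_\sigma$ of $\C$ of Frobenius-Perron dimension $r_\sigma(\C)$. Its class is invertible in the Grothendieck ring, and it is compatible with passage to subcategories (Theorems \ref{unit} and \ref{restr}). As a by-product we find that the fusion subcategories of integer index are closed under intersection.

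In the spherical case $s_\sigma$ underlies a Galois conjugate, in the sense of \cite{CG}, of the unit object of the Drinfeld center. These central objects are not new. They occur in \cite{O3} and index the ``dimension block'' of \cite{S}, and the relation between the Galois action and subcategories of a modular category was studied in \cite{PSYZ}. That $r_\sigma(\C)$ is an algebraic unit is a theorem of Ostrik \cite{Ofc}.

\subsection{Open questions}
\begin{question}\label{next}
What is the next element of $R$ after the series of Theorem \ref{main}?
\end{question}

We expect it to be $\frac{5+\sqrt{21}}2\approx4.791$, which comes from the near-group category with group $\BZ/3\BZ$ and multiplicity $3$. See Remark \ref{modular} for some evidence.

\begin{question}\label{qunit}
Is $\FPdim(\C)/\dim(\C)$ an algebraic integer for every fusion category $\C$?
\end{question}

Its inverse is an algebraic integer by \cite[Proposition 8.22]{ENO}. By Remark \ref{rho}, a positive answer would place $\FPdim(\C)/\dim(\C)$ in $\{4\cos^2(\pi/n)\}\cup[4,\infty)$ without the hypothesis of Corollary \ref{glob}.

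\section{Preliminaries}

\subsection{Grothendieck rings}\label{rings}
Our general reference is \cite{EGNO}. We write $\O(\C)$ for the set of classes of simple objects, and we use the same letter for an object and for its class in the Grothendieck ring $K(\C)$. Let $\tau(a)$ be the coefficient of $\be$ in $a\in K(\C)$. The basis $\O(\C)$ is orthonormal for the form $\langle a,b\rangle=\tau(ab^*)$. The {\em index} of a fusion subcategory $\D\subset\C$ is the algebraic integer $\FPdim(\C)/\FPdim(\D)$, see \cite[Proposition 8.15]{ENO}.

We use two classical facts. First, a nonzero object of Frobenius-Perron dimension less than $2$ is simple, and its dimension is $2\cos(\pi/m)$ for an integer $m\ge3$, see \cite[Corollary 3.3.16]{EGNO}. Second, an indecomposable symmetric matrix with entries in $\BZ_{\ge0}$ and norm less than $2$ is the adjacency matrix of an $ADE$ Dynkin diagram or of a {\em tadpole}, that is, a path with a loop at one end; see e.g. \cite{EK}.

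\subsection{Formal codegrees}\label{codegrees}
Let $\Irr(K(\C))$ be the set of irreducible representations of the semisimple algebra $K(\C)\ot\BC$. The {\em formal codegrees} $f_E$ (see \cite{Ofc} and \cite[Chapter 19]{Lu}) are the positive numbers determined by
\begin{equation}\label{trace}
\tau(a)=\sum_{E\in\Irr(K(\C))}\frac{\Tr(a,E)}{f_E},\qquad a\in K(\C)\ot\BC.
\end{equation}
Twisting by $\sigma$ gives a permutation $E\mapsto\sigma E$ of $\Irr(K(\C))$ which preserves dimensions, and $f_{\sigma E}=\sigma(f_E)$. A homomorphism $\phi:K(\C)\to\BC$ has formal codegree $\sum_{X\in\O(\C)}|\phi(X)|^2$. In particular, the formal codegree of $\FPdim$ is $\FPdim(\C)$, and
\begin{equation}\label{conj}
\sigma(\FPdim(\C))=\sum_{X\in\O(\C)}|\sigma(\FPdim(X))|^2.
\end{equation}
For a central element $a\in K(\C)\ot\BC$ we denote by $a(E)$ the scalar by which it acts on $E$. If all these scalars are real, then $a^*=a$.

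\subsection{The Drinfeld center}\label{center}
Let $\C$ be spherical. Then $\Z(\C)$ is modular. Let $S$ be its unnormalized $S$-matrix, which is symmetric, and let $F:\Z(\C)\to\C$ be the forgetful functor. By \cite[Section 2.3, Theorems 2.5 and 2.13]{O3} (see also \cite[Section 2]{S}), each $E\in\Irr(K(\C))$ gives a simple object $A_E\in\Z(\C)$ with twist $1$ such that
\begin{equation}\label{ostrik}
\dim(A_E)=\frac{\dim(\C)}{f_E},\qquad S_{A_E,Z}=\dim(A_E)\cdot F(Z)(E)\quad\mbox{for } Z\in\O(\Z(\C)).
\end{equation}

An arbitrary fusion category $\C$ has a {\em sphericalization} $\tilde\C$, see \cite[7.21]{EGNO}. This is a spherical fusion category, and $\C$ is its de-equivariantization by a subcategory $\Rep(\BZ/2\BZ)\subset\Z(\tilde\C)$. The functor $\pi:\tilde\C\to\C$ induces a two-to-one surjection $\O(\tilde\C)\to\O(\C)$. Hence the pullback of $E\in\Irr(K(\C))$ to $K(\tilde\C)$ is irreducible with formal codegree $2f_E$, and $r_\sigma(\tilde\C)=r_\sigma(\C)$.

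\subsection{Two kinds of examples}\label{examples}
Let $n=2m+1\ge5$. A fusion category $\T$ is {\em of type $T_n$} if its simple objects can be labelled $V_1=\be$, $V_2=V,\dots,V_m$ so that
\begin{equation}\label{tadpole}
V\ot V_j\simeq V_{j-1}\oplus V_{j+1}\quad(1\le j\le m),\qquad V_0:=0,\quad V_{m+1}:=V_m.
\end{equation}
Then $\FPdim(V_j)=[j]:=\sin(j\pi/n)/\sin(\pi/n)$ and $\FPdim(\T)=n/(4\sin^2(\pi/n))$. Therefore
\begin{equation}\label{ratioT}
r_\sigma(\T)=[k]^2\qquad\mbox{if }\sigma(\zeta_n)=\zeta_n^{\pm k},\ 1\le k\le m.
\end{equation}
The category $\T\bt\Ve_{\BZ/2\BZ}$ has the fusion rules of $\mathfrak{sl}_2$ at level $n-2$. By the classification of such categories \cite{FK,KW}, $\T$ is the even part of a semisimplified Temperley-Lieb category, so it is a Galois conjugate of $\C(\mathfrak{sl}_2,n-2)_{\rm ad}$. Put $Y=V_3$, so that $V\ot V\simeq\be\oplus Y$. We need the following standard properties; see \cite{MPS} for (b).

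(a) The category $\T$ has a unique spherical structure and admits a modular braiding. The twist of $Y$ is a primitive $n$-th root of unity.

(b) The object $Y$ generates $\T$. The space $\Hom(Y\ot Y,Y)$ is one dimensional and is spanned by a component of the multiplication of the algebra $V\ot V^*$. This morphism and the duality morphisms of $Y$ generate all morphisms between tensor powers of $Y$.

(c) For every simple $X\ne\be$ the object $X\ot X^*$ contains $Y$.

A fusion category $\D$ is {\em of type $\frac12E_6$} if it has three simple objects $\be,g,Y$ with $g^2=\be$, $gY=Yg=Y$ and $Y^2=\be+g+2Y$. These categories exist and are classified in \cite{HH}. We have $\FPdim(\D)=6+2\sqrt3$. So $r_\sigma(\D)=1$ if $\sigma$ fixes $\sqrt3$, and otherwise
\begin{equation}\label{ratioE}
r_\sigma(\D)=2+\sqrt3=4\cos^2\frac{\pi}{12}.
\end{equation}

\section{A unit in the Grothendieck ring}

\subsection{Positivity}
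Define a central self-adjoint element $s_\sigma=s_\sigma^{\C}\in K(\C)\ot\BC$ by
\begin{equation}
s_\sigma(E)=\frac{f_E}{\sigma(f_E)},\qquad E\in\Irr(K(\C)).
\end{equation}
By definition $\FPdim(s_\sigma)=r_\sigma(\C)$. From \eqref{trace} we get
\begin{equation}\label{twisted}
\tau(s_\sigma a)=\sum_E\frac{\Tr(a,E)}{\sigma(f_E)}.
\end{equation}
In particular $\tau(s_\sigma)=\sigma(\tau(\be))=1$.

\begin{theorem}\label{unit}
For every fusion category $\C$ the element $s_\sigma$ is the class of an object of $\C$. It is invertible in $K(\C)$, and each of $s_\sigma$, $s_\sigma^{-1}$ is a polynomial in the other with integer coefficients. If $\C$ is spherical, then $s_\sigma=F(P)$ for a simple object $P\in\Z(\C)$ with twist $1$.
\end{theorem}

\begin{proof}
Assume first that $\C$ is spherical, and put $D=\dim(\C)$. The homomorphism $\phi=\sigma\circ\dim$ has formal codegree $\sigma(D)$. Let $P=A_\phi$. We compute $S_{A_E,P}=S_{P,A_E}$ in two ways using \eqref{ostrik}:
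$$\frac{D}{f_E}\cdot F(P)(E)=\frac{D}{\sigma(D)}\cdot\sigma(\dim(A_E))=\frac{D}{\sigma(f_E)}.$$
Thus $F(P)=s_\sigma$. For general $\C$, Section \ref{center} shows that $\pi(s_\sigma^{\tilde\C})=s_\sigma^{\C}$, so $s_\sigma^{\C}$ is again the class of an object.

Multiplication by $s_\sigma$ on $K(\C)$ is given by an integer matrix with determinant $\prod_E(f_E/f_{\sigma E})^{\dim(E)^2}=1$. The remaining assertions follow from the Cayley-Hamilton theorem.
\end{proof}

\begin{corollary}\label{eigen}
The numbers $f_E/\sigma(f_E)$ are algebraic units lying in $(0,r_\sigma(\C)]$. All Galois conjugates of $r_\sigma(\C)$ are among them. Moreover $r_\sigma(\C)\ge1$.
\end{corollary}

\begin{proof}
These numbers are the eigenvalues of a matrix with entries in $\BZ_{\ge0}$, determinant $1$ and Frobenius-Perron eigenvalue $r_\sigma(\C)$.
\end{proof}

\begin{remark}\label{rho}
Apply Corollary \ref{eigen} to the dimension homomorphism of $\tilde\C$. We get $\dim(\C)/\sigma(\dim(\C))\le r_\sigma(\C)$, so the totally positive number $\rho=\FPdim(\C)/\dim(\C)$ is the largest of its conjugates. If $\rho$ is an algebraic integer and $\rho<4$, then $\rho=4\cos^2(\pi/n)$ for some $n$ by Kronecker's theorem.
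\end{remark}

\subsection{Subcategories}
Let $\C_\sigma\subset\C$ be the fusion subcategory generated by the object $s_\sigma$.

\begin{theorem}\label{restr}
Let $\D\subset\C$ be a fusion subcategory.

\emph{(i)} The largest subobject of $s_\sigma^{\C}$ which lies in $\D$ is $s_\sigma^{\D}$.

\emph{(ii)} We have $r_\sigma(\D)\le r_\sigma(\C)$, with equality if and only if $\C_\sigma\subset\D$. Equivalently, $\sigma$ fixes the index of $\D$ if and only if $\C_\sigma\subset\D$. In particular $\C_{\sigma^{-1}}=\C_\sigma$.
\end{theorem}

\begin{proof}
For $E\in\Irr(K(\C))$ and $M\in\Irr(K(\D))$ let $b_{EM}$ be the multiplicity of $M$ in the restriction of $E$. Comparing \eqref{trace} for $\C$ and for $\D$, we get $1/f_M=\sum_Eb_{EM}/f_E$. The $b_{EM}$ are integers, so also $1/\sigma(f_M)=\sum_Eb_{EM}/\sigma(f_E)$. By \eqref{twisted} this means that $\tau(s_\sigma^{\C}a)=\tau(s_\sigma^{\D}a)$ for all $a\in K(\D)$, which is (i).

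Part (ii) follows by taking Frobenius-Perron dimensions, because the coefficients of $s_\sigma^{\C}$ are nonnegative.
\end{proof}

\begin{corollary}
A fusion subcategory has integer index if and only if it contains $\C_\sigma$ for all $\sigma$. Hence an intersection of fusion subcategories of integer index has integer index. \qed
\end{corollary}

The next proof uses the triangle inequality in the same way as \cite{GS}.

\begin{corollary}\label{summand}
Every simple summand $X\ne\be$ of $s_\sigma$ has $\FPdim(X)\ge\frac{1+\sqrt5}2$.
\end{corollary}

\begin{proof}
Otherwise $\FPdim(X)$ is $1$ or $\sqrt2$. Every object $W$ satisfies $|\sigma(\FPdim(W))|\le\FPdim(W)$, and equality holds for $W=X$. Equality is inherited by duals and tensor products, and also by direct summands because of the triangle inequality. So it holds for all simple objects of the subcategory $\D$ generated by $X$, and $r_\sigma(\D)=1$ by \eqref{conj}. But Theorem \ref{restr} (i) gives $r_\sigma(\D)\ge1+\FPdim(X)$.
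\end{proof}

\subsection{A second element with the same spectrum}
\begin{lemma}\label{second}
The central self-adjoint element $t=(s_{\sigma^{-1}})^{-1}$ lies in $K(\C_\sigma)$ and has the same eigenvalues as $s_\sigma$. For every polynomial $p$ we have
\begin{equation}\label{moments}
\tau(p(t))=\tau(s_\sigma\,p(s_\sigma)).
\end{equation}
\end{lemma}

\begin{proof}
Theorems \ref{unit} and \ref{restr} (ii) give $t\in K(\C_\sigma)$. By definition $t(\sigma E)=f_E/f_{\sigma E}=s_\sigma(E)$, so the eigenvalues agree. Moreover
$$\tau(p(t))=\sum_E\frac{\dim(E)\,p(t(\sigma E))}{f_{\sigma E}}=\sum_E\frac{\dim(E)\,p(s_\sigma(E))}{\sigma(f_E)},$$
and \eqref{moments} follows from \eqref{twisted}.
\end{proof}

\section{Small ratios}

\subsection{Below 4}
\begin{theorem}\label{core}
Assume that $1<r_\sigma(\C)<4$. Then one of the following holds.

\emph{(i)} The category $\C_\sigma$ is of type $T_n$ for an odd $n\ge5$. We have $\sigma(\zeta_n)=\zeta_n^{\pm2}$, $s_\sigma=V^2$ and $r_\sigma(\C)=4\cos^2(\pi/n)$.

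\emph{(ii)} The category $\C_\sigma$ is of type $\frac12E_6$. We have $\sigma(\sqrt3)=-\sqrt3$ and $r_\sigma(\C)=4\cos^2(\pi/12)$.
\end{theorem}

\begin{proof}
Write $s=s_\sigma$ and $r=r_\sigma(\C)=r_\sigma(\C_\sigma)$. The object $s$ contains $\be$ exactly once, and $0<\FPdim(s-\be)<3$. By Corollary \ref{summand} we have $s=\be+Y$ with $Y$ simple. Since $s^*=s$, the object $Y$ is self-dual. Put $d=\FPdim(Y)=r-1$ and write
$$Y^2=\be+aY+Z,$$
where the object $Z$ contains neither $\be$ nor $Y$. As $d<3$, we have $a\le2$.

Let $t$ be as in Lemma \ref{second}, and let $u=t-2\in K(\C_\sigma)$. By Corollary \ref{eigen} the eigenvalues of $u$ lie in $(-2,2)$. By \eqref{moments},
\begin{equation}\label{u}
\tau(u)=\tau(Y^2-1)=0,\qquad\langle u,u\rangle=\tau\big((Y+1)(Y-1)^2\big)=a.
\end{equation}
Since $t$ is invertible in $K(\C)$, we have $u\ne0$. Hence $a=1$ or $a=2$.

{\em Case $a=1$.} By \eqref{u} we have $u=\pm V$ for a self-dual simple object $V\ne\be$ of $\C_\sigma$. The element $s_{\sigma^{-1}}=t^{-1}$ is a polynomial in $V$, so $V$ generates $\C_{\sigma^{-1}}=\C_\sigma$. Thus the graph of multiplication by $V$ on $\O(\C_\sigma)$ is connected, and its norm is less than $2$.

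Suppose this graph is bipartite. Then $\C_\sigma$ is faithfully $\BZ/2\BZ$-graded, and the trivial component has index $2$ in $\C_\sigma$. Its index in $\C$ is then fixed by $\sigma$, contrary to Theorem \ref{restr} (ii).

So the graph is a tadpole. The vertex $\be$ has one neighbor and no loop, so it is the free end. This gives the fusion rules \eqref{tadpole}, and $r=[k]^2$ by \eqref{ratioT}. The numbers $[1],\dots,[m]$ increase strictly, and $[3]>2$ for $n\ge7$. Hence $k=2$. Finally, $Y$ and $V^2-\be$ are simple objects of $\C_\sigma$ of the same dimension. So they coincide, and $s=V^2$.

{\em Case $a=2$.} Put $x=d-1<2$ and $z=\FPdim(Z)=x^2-2<2$. If $Z=0$, then $r=2+\sqrt2$, which is not a unit. So $Z$ is simple and self-dual, and $ZY$ contains $Y$. If $z=1$, then $Z^2=\be$ and $ZY=YZ=Y$, which gives (ii) by \eqref{ratioE}.

It remains to exclude $z>1$. In this case $\sqrt3<x<2$, and $ZY=Y+W$ for an object $W\neq 0$. Therefore
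$$2\le\langle ZY,ZY\rangle=\langle Z^2,Y^2\rangle=1+2\langle Z^2,Y\rangle+\langle Z^2,Z\rangle.$$
The object $Z^2$ cannot contain $Y$, because
$$z^2-(1+d)=(x-2)(x+1)(x^2+x-1)<0.$$
So it contains $Z$. Since $z^2-z-1<1$, we get $Z^2=\be+Z$ and $z=\frac{1+\sqrt5}2$. But then
$$\FPdim(W)=(z-1)(1+\sqrt{2+z})=1.7936\ldots$$
lies strictly between $2\cos(\pi/6)=1.7320\ldots$ and $2\cos(\pi/7)=1.8019\ldots$, which is impossible by Section \ref{rings}.
\end{proof}

\subsection{Above 4}
\begin{proposition}\label{gap}
The set $R$ does not meet the interval $[4,\frac{142}{33})$.
\end{proposition}

\begin{proof}
Let $r\in R$ lie in this interval. It is a totally positive unit, so $r\neq4$. The number $\beta=r-2$ is a real cyclotomic integer by \cite[Corollary 8.54]{ENO}, and its conjugates lie in $(-2,\beta]$ by Corollary \ref{eigen}. According to \cite[Theorem 1.0.5]{CMS}, if the largest absolute value of the conjugates of a real cyclotomic integer lies in $(2,\frac{76}{33})$, then this value is one of
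$$\frac{\sqrt7+\sqrt3}2,\qquad\sqrt5,\qquad\frac{1+\sqrt5}{\sqrt2},\qquad1+2\cos\frac{2\pi}7,\qquad\frac{1+\sqrt{13}}2.$$
Each of the first three numbers is conjugate to its negative, so it cannot equal $\beta$. For the last two, $\beta+2$ has norm $13$ and $3$ respectively, so it is not a unit.
\end{proof}

Together with \eqref{ratioT}, \eqref{ratioE} and $r_\sigma(\Ve)=1$, Theorem \ref{core} and Proposition \ref{gap} prove Theorem \ref{main}. Theorem \ref{structure} (ii) follows from Theorems \ref{core} and \ref{restr}.

\begin{remark}\label{modular}
Suppose that $\C$ is modular. Then $\sqrt{\dim(\C)}$ is cyclotomic, and $\FPdim(\C)=\dim(\C)/\dim(U)^2$ for the simple object $U$ corresponding to the homomorphism $\FPdim$. So $\sqrt{r_\sigma(\C)}$ is a cyclotomic integer. Applying \cite[Theorem 1.0.5]{CMS} to it, we see that $r_\sigma(\C)\notin[4,\frac{5+\sqrt{21}}2)$, in agreement with the expectation after Question \ref{next}.
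\end{remark}

\section{Splitting off a tensor factor}

\subsection{}
We now show that in case (i) of Theorem \ref{core} the subcategory $\C_\sigma$ is a factor of $\C$. The idea of splitting the center first is taken from \cite[Example 5.1.2 (v)]{O5}.

\begin{theorem}\label{split}
Assume that $r_\sigma(\C)=4\cos^2(\pi/n)$ with $n\ge5$ odd. Then $\C\simeq\T\bt\C'$, where $\T$ is of type $T_n$ and $\sigma$ fixes $\FPdim(\C')$.
\end{theorem}

\begin{proof}
By Theorem \ref{core} and \eqref{ratioT}, any $\T$ of type $T_n$ has $r_\sigma(\T)=r_\sigma(\C)$. So the last assertion follows from the factorization. In Steps 1--3 we assume that $\C$ is spherical, and we put $\T=\C_\sigma$.

Fix a modular braiding $c$ on $\T$. For $X\in\T$ let $X^+,X^-\in\Z(\T)$ be the object $X$ with the half-braidings given by $c$ and by its reverse. These objects form subcategories $\T^\pm$ with $\Z(\T)=\T^+\bt\T^-$. By Section \ref{examples} (a), the twist of $Y^\pm$ is $\theta^{\pm1}$ with $\theta$ of order $n$.

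Let $\A\subset\Z(\C)$ be the subcategory of objects whose image under $F$ lies in $\T$. Restriction of half-braidings is a faithful braided tensor functor $\Res:\A\to\Z(\T)$ which preserves twists.

{\em Step 1.} The object $P$ of Theorem \ref{unit} satisfies $F(P)=\be\oplus Y$, so $P\in\A$. We claim that $\Res(P)\simeq V^+\ot V^-$.

A simple object of $\Z(\T)$ has the form $X_1^+\ot X_2^-$, with underlying object $X_1\ot X_2$. By Section \ref{examples} (c), this underlying object is simple only if $X_1$ or $X_2$ is $\be$. So $Y^+$ and $Y^-$ are the only objects lying over $Y$. Neither has twist $1$, so $\Res(P)$ is simple. Its underlying object contains $\be$, so $X_1\simeq X_2$. Comparing Frobenius-Perron dimensions gives $X_1\simeq V$.

{\em Step 2.} Consider the algebra $Q=P\ot P^*$ in $\A$. The algebra $\Res(Q)$ is the product of the algebras $(V\ot V^*)^+$ and $(V\ot V^*)^-$. As an object,
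$$\Res(Q)\simeq\be\oplus Y^+\oplus Y^-\oplus(Y^+\ot Y^-),$$
and the twists of the summands are $1,\theta,\theta^{-1},1$. Let $\hat Y^\pm\subset Q$ be the summand on which the twist equals $\theta^{\pm1}$. The numbers $1,\theta,\theta^{-1}$ are distinct, so $\Res(\hat Y^\pm)\simeq Y^\pm$.

The objects $\hat Y^\pm$ are self-dual, since $Q$ is self-dual and duality preserves twists. The component $\hat Y^\pm\ot\hat Y^\pm\to\hat Y^\pm$ of the multiplication of $Q$ restricts to the nonzero morphism of Section \ref{examples} (b). Hence the generating morphisms listed there lie in the image of $\Res$, and $\Res$ is full on tensor powers of $\hat Y^\pm$. So $\Res$ maps the subcategory $\hat\T^\pm$ generated by $\hat Y^\pm$ equivalently onto $\T^\pm$.

In particular the subcategories $\hat\T^\pm$ are modular. They centralize each other, because $\Res$ is braided and faithful. M\"uger's decomposition theorem \cite{Mu} now gives
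\begin{equation}\label{decomp}
\Z(\C)=\hat\T^+\bt\hat\T^-\bt\B,
\end{equation}
where $\B$ centralizes the first two factors.

{\em Step 3.} By Step 2, each $X\in\T$ carries two half-braidings $\gamma^\pm_{X,W}:X\ot W\to W\ot X$, $W\in\C$. They extend $c_{X,W}$ and $c_{W,X}^{-1}$ respectively.

Let $\C'\subset\C$ be the fusion subcategory generated by $F(\B)$. For $B\in\B$, both $\gamma^+_{X,F(B)}$ and $\gamma^-_{X,F(B)}$ are inverse to the half-braiding of $B$ with $X$. By naturality, $\gamma^+_{X,W}=\gamma^-_{X,W}$ for all $W\in\C'$. So an object of $\T\cap\C'$ centralizes $\T$, and $\T\cap\C'=\Ve$ by modularity.

The half-braidings $\gamma^+$ make $X\bt W\mapsto X\ot W$ a tensor functor $\T\bt\C'\to\C$. For $X_1,X_2\in\T$ and $W_1,W_2\in\C'$, the equality $\T\cap\C'=\Ve$ gives
$$\langle X_1W_1,X_2W_2\rangle=\langle X_2^*X_1,W_2W_1^*\rangle=\langle X_1,X_2\rangle\langle W_1,W_2\rangle.$$
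So this functor is fully faithful. It is surjective by \eqref{decomp} and the surjectivity of $F$. Hence it is an equivalence.

{\em Step 4.} Let $\C$ be arbitrary. Since $r_\sigma(\tilde\C)=r_\sigma(\C)$, Steps 1--3 give $\tilde\C\simeq\T\bt\tilde\C'$. The category $\Z(\T)$ has no nontrivial invertible objects. So the subcategory $\Rep(\BZ/2\BZ)$ of $\Z(\tilde\C)=\Z(\T)\bt\Z(\tilde\C')$ lies in the second factor. De-equivariantizing, we get $\C\simeq\T\bt\C'$, where $\C'$ is the de-equivariantization of $\tilde\C'$.
\end{proof}

The converse implication in Theorem \ref{structure} (i) follows from \eqref{ratioT}, since $r_\sigma$ is multiplicative for Deligne products.

\begin{proof}[Proof of Corollary \ref{glob}]
Write $\C=\C_0^\sigma$ with $\C_0$ pseudo-unitary. Then $\dim(\C)=\sigma(\FPdim(\C_0))$, so $\FPdim(\C)/\dim(\C)=r_\sigma(\C_0)$. The inequality follows from Theorem \ref{main}.

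If equality holds, then Theorem \ref{structure} (i) with $n=5$ gives $\C_0\simeq\T\bt\C_0'$. Both factors are pseudo-unitary, because $\dim\le\FPdim$ for every fusion category. Thus $\T^\sigma\simeq YL$. Moreover $(\C_0')^\sigma$ is pseudo-unitary, since $\sigma$ fixes $\FPdim(\C_0')$. The converse is immediate.
\end{proof}

\begin{example}
Theorem \ref{split} has no analogue for $n=12$. The rank $6$ fusion category $\C$ with fusion graph $E_6$ is a $\BZ/2\BZ$-graded extension of a category $\D$ of type $\frac12E_6$, so $r_\sigma(\C)=r_\sigma(\D)$. It has only two invertible objects, whereas the product of $\D$ with a category of dimension $2$ has four.
\end{example}

\end{document}
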